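\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Detectable cluster structure that minimum cuts miss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine when a minimum cut, or a bipartition of maximal modularity, recovers two clusters planted in a sparse network with heterogeneous degrees. The critical separation and the accuracy above it are obtained rigorously, with full replica symmetry breaking, in the limit of large mean degree and for every distribution of expected degrees with finite mean. Heterogeneity always lowers the critical separation, but not as far as the Kesten--Stigum detectability threshold: at finite variance, the two agree only if all expected degrees are equal. In scale free networks, the critical separation vanishes for degree exponents $\tau\le13/5$ and is positive for $\tau>11/4$. The change therefore occurs neither at the replica symmetric value $5/2$ nor at the value $3$ where the detectability threshold vanishes. Weighting each link by suitable functions of the degrees of its end points closes the gap.
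\end{abstract}
\maketitle

\noindent Clusters in a network are usually sought by optimization. One looks for a partition that cuts few links or has large modularity \cite{NG}, and hopes that it reflects the clusters that are really there. Reichardt and Leone \cite{RL} examined this hope for a partition planted in a sparse network with degree distribution $p(k)$. Using the replica symmetric cavity method, they found that the minimum cut ignores the planted clusters until the fraction $p_{in}$ of internal links reaches a critical value. They gave a formula for this value and observed that fat tails lower it. Below the transition, however, the ground state is that of a spin glass, for which replica symmetry is only an approximation.

Later work has separated two questions. Whether \emph{any} method can find two equal clusters is decided by the Kesten--Stigum threshold \cite{DKMZ,MNS}. This remains true for heterogeneous expected degrees, under moment or boundedness conditions \cite{GLM}. Whether the \emph{minimum cut} finds them is a question about a spin glass with a ferromagnetic bias, which at large mean degree is of Sherrington--Kirkpatrick (SK) type \cite{DMS}. For homogeneous degrees, the two thresholds were predicted to coincide in this limit \cite{Toulouse,JMR}. Pei \cite{Pei} recently proved the corresponding statement for the SK spin glass phase at positive temperature, building on Refs.~\cite{WKChen,DeyKang} and on Lopatto's proof of full replica symmetry breaking \cite{Lopatto}. For heterogeneous degrees we know only of replica symmetric treatments \cite{RL,Kim,Metz}. We will locate the threshold exactly and show that the coincidence is special to homogeneous networks.

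We work with the degree corrected planted bisection \cite{KN}. Each of $N$ nodes independently receives a uniform label $s_i=\pm1$ and an independent weight $w_i>0$. Averages over the law of the weight are written $\av{\cdot}$, and our only assumption is $\av{w}=1$. Given these data, the numbers $J_{ij}=J_{ji}$ of links between distinct nodes are independent Poisson variables with means
\[
\frac{d\,w_iw_j}{N}\Big(1+\frac{\lambda}{\sqrt d}\,s_is_j\Big),\qquad\text{so that}\qquad p_{in}=\frac12+\frac{\lambda}{2\sqrt d}.
\]
The degrees $k_i$ are asymptotically Poisson with means $dw_i$. We fix the separation $\lambda>0$, let $N\to\infty$ first, and then let the mean degree $d$ grow. The Kesten--Stigum threshold is $\lambda_{KS}=\av{w^2}^{-1/2}$. The accuracy of $\sigma\in\{\pm1\}^N$ is $\frac12+\frac1{2N}|\sum_is_i\sigma_i|$.

Let us write the clustering problem as the maximization of
\begin{equation}
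H=\frac1{2N\sqrt d}\sum_{i,j}\Big(J_{ij}-\frac{k_ik_j}{N\bar k}\Big)y_iy_j,\qquad y_i=\phi(k_i/\bar k)\,\sigma_i,
\label{H}
\end{equation}
where $\bar k$ is the empirical mean degree. The main case is $\phi=1$, for which $H$ is $\bar k/\sqrt d$ times the modularity. We also treat the \emph{balanced minimum cut}, which minimizes the number of cut links subject to $|\sum_ik_i\sigma_i|\le\max_ik_i$. (If only node numbers were balanced, a cut could gain of order $dN$ links just by sorting the nodes by degree.) For later use we allow any bounded $\phi\ge0$ that is almost surely continuous at $w$. We put $v=\phi(w)^2w$ and normalize $\av v=1$. Thus $v=w$ in the main case.

The order parameter is a function. Let $\mathcal G$ be the set of nondecreasing, right continuous functions from $[0,1)$ to $[0,\infty)$. For $a\in\mathcal G$, let $\Psi(t,x)$ solve
\begin{equation}
\Psi_t+\tfrac12\Psi_{xx}-\tfrac12a(t)(1-\Psi_x^2)=0,\qquad\Psi(1,x)=|x|.
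\label{PDE}
\end{equation}
For integrable $a$, the function $\Psi+\frac12\int_t^1a$ is the usual zero temperature Parisi solution \cite{AC17}. Otherwise $\Psi$ is the limit of the solutions for $a(\min(t,T))$ as $T\to1$. With a Brownian motion $Z$, define
\[
B=\Psi_x,\qquad u=\Psi_{xx},\qquad c=u(0,0),\qquad dX_t=a(t)B(t,X_t)\,dt+dZ_t,\quad X_0=0,
\]
and put $q(t)=\E B(t,X_t)^2$ and $U_t=u(t,X_t)$. We use four known properties \cite{CHL,HBChen,OpenAI}.

(a) $\Psi$ is even, convex and $1$-Lipschitz in $x$, and $|x|\le\Psi\le|x|+\sqrt{1-t}$. For $T<T'<1$, each of its $x$-derivatives is continuous on $[0,T]\times\mathbb R$ and bounded in terms of $T,T'$ and $a(T')$. They and $\Psi$ converge uniformly there when the coefficients converge almost everywhere. This also holds if $|x|$ is at the same time approximated uniformly by convex $1$-Lipschitz terminal data.

(b) One has $dB(t,X_t)=U_t\,dZ_t$ and $dU_t=-aU_t^2\,dt+u_x\,dZ_t$. Hence $q'=\E U_t^2>0$ and $\E U_t=c-\int_0^ta\,dq$.

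(c) The derivative of $\Psi(0,0)$ along a bounded change $\dot a$ of the coefficient is $-\frac12\int_0^1\dot a\,(1-q)\,dt$.

(d) On an interval where $a$ is a positive constant, $q'''\ge10^{-3}a^2(q')^2$. On an interval where $a=0$, one has $q''>0$.

The first part of (d) is a substantial result. It is the curvature inequality of Ref.~\cite{OpenAI}, proved there for arbitrary integrable $a\in\mathcal G$, with the larger quantity $\E U_t^4$ in place of $(q')^2$. See also Theorem 6(a) of Ref.~\cite{Pei2} for positive temperature. All four properties pass to nonintegrable $a$, with (c) and (d) in integrated form. Indeed, the bound in (a) fixes $\Psi(T',\cdot)$ to within $\sqrt{1-T'}$, whatever $a$ does after $T'$.

Given $\gamma\in\mathcal G$, a subscript $v$ will mean that the coefficient is $a=\sqrt v\,\gamma$. For an integrable field $h=h(w)$, set
\begin{equation}
P(\gamma,h)=\big\langle\sqrt v\,\Psi_v(0,h/\sqrt v)\big\rangle+\frac12\int_0^1(1-t)\gamma(t)\,dt,
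\label{P}
\end{equation}
where the averaged quantity is $|h|$ if $v=0$. By (a), the first term lies between $\av{|h|}$ and $\av{|h|}+1$. In minimizing $P$ we may therefore assume $\int(1-t)\gamma\le2$. This implies $\gamma(t)\le4/(1-t)^2$ and, by Helly's theorem, defines a compact set for almost everywhere convergence. The first term is jointly continuous in $\gamma$ and in $v,h\in L^1$, and the second is lower semicontinuous. So the minimum is attained, it is continuous in $(v,h)$, and limits of minimizers are minimizers. Define
\begin{equation}
e(z)=\min_\gamma P(\gamma,z\sqrt{vw}),\qquad F(m)=e(\lambda m)-\tfrac12\lambda m^2.
\label{F}
\end{equation}
We will see that $F$ has a unique maximizer $\mu$ on $[0,\infty)$ and that $e(0)$ has a unique minimizer. The curvatures $c_v$ always refer to this zero field minimizer. Our results are the following, with $\phi=1$ in the first three.

(I) \emph{Let $B_w$ be computed with a minimizer for $e(\lambda\mu)$, and put}
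\begin{equation}
A(\lambda)=\tfrac12+\tfrac12\big\langle B_w(0,\lambda\mu\sqrt w)\big\rangle,\qquad\lambda_c=\frac1{\av{w^{3/2}c_w}}.
\label{main}
\end{equation}
\emph{For every $\epsilon>0$ there are $\delta>0$ and $d_0$ such that for $d\ge d_0$, with probability tending to one as $N\to\infty$, the following holds. The maximum of $H$ is within $\epsilon$ of $F(\mu)$. Every $\sigma$ with $H(\sigma)\ge\max H-\delta$, and every balanced minimum cut, has accuracy within $\epsilon$ of $A(\lambda)$. The function $A$ is continuous, and $A(\lambda)>1/2$ if and only if $\lambda>\lambda_c$.}

(II) \emph{If $w$ is constant, then $\lambda_c=\lambda_{KS}=1$. Otherwise $\lambda_c<1$, and $\lambda_c>\lambda_{KS}$ provided $\av{w^2}<\infty$.}

(III) \emph{For $7/4<r<2$ one has $\lambda_c\ge C_r\av{w^r}^{-1/(2r-2)}$, where $C_r>0$ depends only on $r$. If $\av{w^{8/5}}=\infty$, then $\lambda_c=0$.}

(IV) \emph{For every $\lambda>\lambda_{KS}$ there is a $\phi$ for which the maximizers of $H$ have limiting accuracy above $1/2$, when nodes with $\phi=0$ are labeled at random.}

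\medskip
We begin with some inequalities for Eq.~(\ref{PDE}), in the spirit of the shape estimates of Refs.~\cite{Lopatto,HBChen,OpenAI}. They rest on the maximum principle in the following form. Let $Y$ be bounded on $[0,T]\times[0,\infty)$, with $Y(t,0)=0$ and $Y(T,\cdot)\ge0$. Suppose that
\[
Y_t+\tfrac12Y_{xx}+b_1Y_x+b_0Y\le0
\]
with bounded $b_0,b_1$. Then $Y\ge0$, and $Y_x(0,0)>0$ unless $Y(T,\cdot)\equiv0$. Both claims follow from the Feynman--Kac formula. For the second, note that a Brownian motion with bounded drift, started at a small $x>0$, stays positive and ends in a given interval with probability at least a constant times $x$. We claim that
\begin{equation}
u_x\le0\ \text{ for }x>0,\qquad u(t,x)\ge u(t,0)\,(1-B(t,x)^2),\qquad u_{xx}(0,0)<0.
\label{shape}
\end{equation}

For the first two claims, (a) lets us assume that $a\le\beta$ is a step function and $B(1,x)=\tanh\beta x$. With $L=\partial_t+\frac12\partial_x^2+aB\partial_x$, differentiation of (\ref{PDE}) gives
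\[
L(1-B^2)=-u^2,\qquad Lu=-au^2,\qquad Lu_x=-3au\,u_x .
\]
The maximum principle yields $u_x\le0$. Along the diffusion, $\beta(1-B^2)-u$ is a supermartingale, and so is $u-a(t_0)(1-B^2)$ for $t\ge t_0$. Their terminal values are nonnegative, so $g=u/(1-B^2)$ satisfies $a\le g\le\beta$. The Feynman--Kac formula for $u_x$ and the supermartingale $1-B^2$ give $|u_x|\le{\rm const}\,(1-B^2)$. Thus $Y=g_x=u_x/(1-B^2)+2Bg^2$ is bounded. Since $g=\partial_x\,{\rm artanh}\,B$, the equation $LB=0$ implies $g_t+\frac12g_{xx}+(a-2g)Bg_x=ug(g-a)$. Differentiating once more,
\[
Y_t+\tfrac12Y_{xx}+(a-2g)BY_x+2[(a-2g)u-BY]Y=u_x\,g(g-a)\le0\qquad(x>0).
\]
As $Y$ vanishes at $x=0$ and at $t=1$, we get $Y\ge0$, which gives the second claim. For the third, return to general $a$ and apply the strict maximum principle to $-u_x$ with $T=1/2$. Here $u_x(T,\cdot)\not\equiv0$, because $\Psi-|x|$ is bounded.

From (\ref{shape}) and (b) we obtain $u(t,0)(1-q)\le\E U_t\le c$ and $q'\le u(t,0)\,\E U_t$. Hence $(1-q)q'\le c^2$, which integrates to
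\begin{equation}
q(t)\le f(c^2t),\qquad f(x)=1-\sqrt{\max(1-2x,0)}\le2x.
\label{freeze}
\end{equation}
This bound holds for every order parameter, and it will control the hubs.

The inequalities (\ref{shape}) also show that $B(0,x)/x$ decreases strictly for $x>0$. So $\Psi(0,x)$ is strictly concave as a function of $x^2$. An attained minimum of strictly concave functions is strictly concave, and therefore $F$ is strictly concave in $m^2$. Since $e$ grows at most linearly, the maximizer $\mu$ exists, is unique, and depends continuously on $\lambda$.

Let us now derive the ground state energy and the accuracy, for general $\phi$. We will show that near maximizers of $H$ have $|\Omega|$ close to $\Omega^*$, where
\begin{equation}
\Omega(\sigma)=\frac1N\sum_{i:\,v_i>0}s_i\sigma_i,\qquad\Omega^*=\big\langle B_v(0,\lambda\mu\sqrt w)\,1_{v>0}\big\rangle .
\label{overlap}
\end{equation}
Below, $o(1)$ refers to convergence in probability as $N\to\infty$, and constants $C$ do not depend on $N$ or $d$.

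Write $J=(d/N)ww^T+R$ and $\omega(y)=N^{-1}\sum_iw_i|y_i|$. Given weights and labels, $R_{ij}$ has mean $\lambda\sqrt d\,w_is_iw_js_j/N$. The exception is the diagonal, whose total contribution is $o(N)$ because $\sum_iw_i^2=o(N^2)$. For $y\in\{0,\pm1\}^N$ and $y'\in\{\pm1\}^N$, the variance of $y^TRy'$ is at most $CdN\omega(y)$. Bernstein's inequality and a union bound over these $6^N$ pairs give, with probability tending to one,
\begin{equation}
|y^TRy'|\le CN\big(\sqrt{d\,\omega(y)}+1\big).
\label{cutnorm}
\end{equation}
Random rounding and Jensen's inequality extend this to all $y,y'\in[-1,1]^N$. Put $b=\sum_iw_iy_i/\sum_iw_i$ and $y^\circ=y-b\one$. The matrix in (\ref{H}) annihilates $\one$, and $Jy^\circ=Ry^\circ$. Therefore, uniformly over bounded vectors,
\begin{equation}
H(y)=\frac{y^{\circ T}Ry^\circ}{2N\sqrt d}+O(d^{-1/2}),\qquad|H(y)-H(y')|\le C\big(\sqrt{\omega(y-y')}+d^{-1/2}\big).
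\label{stable}
\end{equation}
By dominated convergence, the mean of $w_i|\phi(k_i/\bar k)-\phi(w_i)|$ vanishes as $N$ and then $d$ tend to infinity. We may thus take $y_i=\phi(w_i)\sigma_i$ from now on.

Next we replace the links by Gaussian couplings, as in Ref.~\cite{DMS}. Let $G$ be symmetric, with independent centered Gaussian entries of variance $(1+\delta_{ij})w_iw_j/N$. Define
\[
M=\frac1N\sum_i\sqrt{v_iw_i}\,s_i\sigma_i,\qquad H^\circ=\frac{y^{\circ T}Gy^\circ}{2N}+\frac\lambda2M^2,\qquad\hat H=\frac{y^TGy}{2N}+\frac\lambda2M^2.
\]
Condition on weights and labels, and let $\Sigma$ be any nonempty set of configurations determined by them. Then
\begin{equation}
\max_\Sigma H=\max_\Sigma H^\circ+O(d^{-1/6})+o(1),\qquad\max_\Sigma H^\circ\le\max_\Sigma\hat H+o(1).
\label{univ}
\end{equation}
To prove this, use the expression (\ref{stable}) for $H$. Each maximum has variance $O(1/N)$ by the Efron--Stein inequality, so it suffices to compare means. The mean of $R$ contributes $\lambda M^2/2+o(1)$, since $\sum_iw_is_i=o(N)$. Replacing a maximum by $(\beta N)^{-1}\log\sum_\Sigma e^{\beta N(\cdot)}$ costs at most $\beta^{-1}\log2$. The third derivative of this function in one coupling is at most $C\beta^2/(Nd^{3/2})$.

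Split each $J_{ij}$ into independent Poisson pieces of mean $\nu\le1$. A centered piece and a Gaussian of the same variance both have third absolute moment at most $C\nu$, and the $\nu$ sum to $O(dN)$. Exchanging the pieces one at a time therefore costs $O(\beta^2/\sqrt d)$, and we take $\beta=d^{1/6}$. Removing the factors $1\pm\lambda/\sqrt d$ from the variances costs $O(d^{-1/2})$, by the union bound for $2^N$ Gaussian variables. The diagonal costs $o(1)$. This proves the first relation. For the second, $\hat H-H^\circ$ is linear in the centered vector $G\one$. This vector is independent of the process $H^\circ$, because $\sum_iw_iy_i^\circ=0$. Jensen's inequality completes the proof of (\ref{univ}).

The Gaussian model in a field satisfies
\begin{equation}
\max_\sigma\Big[\frac{y^TGy}{2N}+\frac1N\sum_ih(w_i)s_i\sigma_i\Big]=\min_\gamma P(\gamma,h)+o(1).
\label{Parisi}
\end{equation}
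Indeed, the labels can be gauged away. If $(v,h)$ takes finitely many values, we have a multi-species SK model with the convex covariance $NQ^2/2$, where $Q=N^{-1}\sum_iv_i\sigma_i\sigma_i'$. The Parisi formula for such models \cite{multi} states that the limiting free energy at inverse temperature $\beta$ is the infimum of (\ref{P}) over step functions $\gamma\le\beta$, with terminal data $\Psi_v(1,x)=(\beta\sqrt v)^{-1}\log(2\cosh\beta\sqrt v\,x)$. The overlaps of the species enter only through $t=Q$. Both sides are within $\beta^{-1}\log2$ of their zero temperature versions, so $\beta\to\infty$ gives (\ref{Parisi}).

For general $(v,h)$, take finitely valued conditional expectations $(v',h')$ converging to it in $L^1$. By the Gaussian union bound, the left side changes by at most $C\av{|v-v'|}^{1/2}+\av{|h-h'|}+o(1)$. The right side is continuous, so (\ref{Parisi}) holds in general.

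As in Ref.~\cite{WKChen}, we linearize the bias by writing $M^2/2=\max_m(mM-m^2/2)$. Applying (\ref{Parisi}) on a fine grid of values of $m$ gives
\[
\max\hat H=F(\mu)+o(1),\qquad\hat H(\sigma)\le F(|M(\sigma)|)+o(1)\quad\text{uniformly in }\sigma.
\]
Suppose that $\hat H(\sigma)\ge F(\mu)-3\delta$, and choose the sign of $\sigma$ so that $M\ge0$. Then $M$ is close to $\mu$. Hence, for $h=\lambda\mu\sqrt{vw}$, the bracket in (\ref{Parisi}) is at least $e(\lambda\mu)-\delta'$ at $\sigma$, where $\delta'\to0$ with $\delta$. Now add $\eta\,1_{v>0}$ to this field. Use a minimizer $\gamma$ for $e(\lambda\mu)$ as a trial function in (\ref{Parisi}). This gives
\[
\eta\,\Omega(\sigma)\le P(\gamma,h+\eta1_{v>0})-P(\gamma,h)+\delta'+o(1).
\]
The difference on the right has derivative $\Omega^*$ at $\eta=0$. Taking $\eta$ small and of either sign, and then $\delta$ small, we obtain $|\Omega-\Omega^*|<\epsilon$. In particular, $\Omega^*$ does not depend on the choice of minimizer. It is continuous in $\lambda$, since limits of minimizers are minimizers. By (\ref{univ}), for large $d$ every $\sigma$ with $\big||\Omega|-\Omega^*\big|\ge\epsilon$ has $H(\sigma)<F(\mu)-2\delta$.

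It remains to check that the value $F(\mu)$ is reached by $H$, even on balanced partitions. In the variables $s_i\sigma_i$, a maximizer of $\hat H$ is a function of the weights and of the couplings $s_is_jG_{ij}$. These are independent of the labels. So $\sum_iw_iy_i$ has conditional variance $o(N^2)$ at this maximizer. There $b=o(1)$, and hence $H^\circ=\hat H+o(1)$. Apply (\ref{univ}) with $\Sigma=\{|b|\le d^{-1/2}\}$. We obtain a $\sigma\in\Sigma$ with $H(\sigma)\ge F(\mu)-O(d^{-1/6})$, while (\ref{univ}) also gives the matching upper bound on $\max H$.

For $\phi=1$, this $\sigma$ has $|\sum_ik_i\sigma_i|=O(N\sqrt d)$ by (\ref{cutnorm}). Move nodes one at a time from the heavier side until the partition is balanced. As $\max_ik_i=o(N)$, the moved nodes have total degree $O(N\sqrt d)$. By (\ref{cutnorm}) their total weight is $O(N/\sqrt d)$, and by (\ref{stable}) $H$ changes by $O(d^{-1/4})$. On balanced partitions, the number of cut links is $N\bar k/4-N\sqrt d\,H/2+o(N)$. Balanced minimum cuts are therefore near maximizers of $H$. This proves (I), except for the location of the threshold.

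To locate it, we need the zero field solution. Let $\gamma$ minimize $P(\cdot,0)$, and put
\[
\Gamma(t)=\av{v\,q_v(t)},\qquad D(t)=\av{v\,q_v'(t)},\qquad K(t)=\int_t^1(\Gamma(t')-t')\,dt'.
\]
Then $\Gamma\le1$ and $\Gamma(t)=\int_0^tD$, and $D$ is lower semicontinuous by Fatou's lemma. We show that $\gamma$ increases strictly and that
\begin{equation}
\Gamma(t)=t,\qquad D(t)\le1\quad(0\le t<1),\qquad\av{v\,c_v^2}=1.
\label{marginal}
\end{equation}
We follow the argument of Ref.~\cite{OpenAI} for the SK model. It applies here because convexity survives the average over nodes.

By (c), the derivative of $P$ in a bounded direction $\dot\gamma$ is $\frac12\int\dot\gamma\,(\Gamma-t)\,dt$. The directions $1_{[t,1)}$ give $K\ge0$. The directions $-\min(\gamma,n)$ then give $K=0$ on the support $S\subset[0,1)$ of the measure $d\gamma$, where $\gamma(0)$ counts as an atom at zero. For $t\in S$ it follows that $\Gamma(t)=t$. Also $D(t)\le1$, since otherwise $K$ would be negative just to the right of $t$.

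Suppose that $S$ has a gap $(t_1,t_2)$, with $t_1\in S\cup\{0\}$ and $t_2\in S\cup\{1\}$. Then $\Gamma(t_1)=t_1$. By (d) there are two possibilities. Either $\gamma=0$ on the gap and $D$ increases strictly, or $t_1\in S$, $D(t_1)\le1$ and $D$ is strictly convex. These properties include end points below $1$, since each $q'_v$ is continuous. If $t_2<1$, then $D(t_2)\le1$ forces $D<1$ inside the gap, contradicting $\Gamma(t_2)=t_2$. If $t_2=1$, then $D-1$ can change sign only from negative to positive. Since $\Gamma-t$ starts at zero and ends at a value at most zero, it is nonpositive on the gap. It is not identically zero, so $K(t_1)<0$, again a contradiction.

Thus $S=[0,1)$, which gives the first two relations in (\ref{marginal}). In particular $\av{vc_v^2}=D(0)\le1$. By (\ref{freeze}) we may use dominated convergence in $\av{v\,q_v(t)/t}=1$ as $t\to0$, and this gives the third.

The minimizer is unique, by the control argument of Ref.~\cite{unique}. First, (b) and (\ref{marginal}) give $\int\gamma\,dt=\int\gamma\,d\Gamma\le\av{\sqrt v\,c_v}\le1$, so every minimizer is integrable. For integrable $a$, an adapted control $|\alpha_t|\le1$, and $X^\alpha_t=Z_t+\int_0^ta\alpha$, It\^o's formula gives
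\[
\Psi(0,0)=\E\Big[|X_1^\alpha|-\frac12\int_0^1a\,(1+\alpha^2)\Big]+\frac12\E\int_0^1a\,\big(\alpha_t-B(t,X^\alpha_t)\big)^2 .
\]
The first term is convex in $a$, and its maximum over $\alpha$ is $\Psi(0,0)$. Suppose there are two minimizers. Then for almost every $v>0$, the optimal control of their midpoint is optimal for both. As both are positive on $(0,1)$, their martingales $B(t,X_t)$ equal this control. By (b), their processes $U_t$ then agree, and so do their coefficients.

We can now read off the critical separation. As in Refs.~\cite{DeyKang,Pei}, it is an inverse susceptibility. Put
\begin{equation}
\chi=\av{w\sqrt v\,c_v}\in(0,\infty].
\label{chi}
\end{equation}
Using the zero field minimizer as a trial function, together with $u(0,x)\le c$, we get $e(z)-e(0)\le\chi z^2/2$. Conversely, if $\gamma_z$ is a minimizer for $e(z)$, then
\[
e(z)-e(0)\ge P(\gamma_z,z\sqrt{vw})-P(\gamma_z,0).
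\]
As $z\to0$, the $\gamma_z$ converge to the zero field minimizer. Property (a) and Fatou's lemma then give $\liminf\,(e(z)-e(0))/z^2\ge\chi/2$. Hence the slope of $F$ with respect to $m^2$ at the origin is $\lambda(\lambda\chi-1)/2$. By strict concavity, $\mu>0$ if and only if $\lambda\chi>1$. Since $B(0,x)>0$ for $x>0$, this is also the condition for $\Omega^*>0$. The proof of (I) is complete.

How does $\lambda_c$ depend on the degree distribution? For constant $w$, Eq.~(\ref{marginal}) gives $c_1=1$ and $\lambda_c=1$. To treat the general case, we show that
\begin{equation}
c_v<c_{v'}\quad\text{and}\quad c_v/\sqrt v>c_{v'}/\sqrt{v'}\qquad(0<v<v').
\label{mono}
\end{equation}
Let $B$ and $\tilde B$ solve the differentiated equation (\ref{PDE}) with coefficients $a\ge\tilde a$. Their difference $Y=B-\tilde B$ obeys
\[
Y_t+\tfrac12Y_{xx}+\tilde a\tilde BY_x+\tilde aB_xY=-(a-\tilde a)BB_x\le0\qquad(x>0).
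\]
First take $B=B_{v'}$ and $\tilde B=B_v$. The maximum principle, applied to approximations as in (a), gives $Y\ge0$. The right side is nonzero, so $Y(T,\cdot)\not\equiv0$ for some $0<T<1$. Thus $Y_x(0,0)>0$, which is the first inequality.

Next take $B=B_v$ and $\tilde B(t,x)=B_{v'}(\kappa t,\sqrt\kappa\,x)$ with $\kappa=v/v'$. Here $\tilde a(t)=\sqrt v\,\gamma(\kappa t)\le a(t)$. Approximate the terminal value of $B$ by $\tilde B(1,nx)$ with $n\to\infty$, and freeze $a$ after a time close to $1$. This again gives $Y\ge0$. Moreover $Y(T,\cdot)\not\equiv0$ for $T$ near $1$, because $B$ develops a jump while $\tilde B$ stays smooth. Hence $c_v>\sqrt\kappa\,c_{v'}$, which is the second inequality.

Let $\phi=1$ and let $w$ be nonconstant. By (\ref{mono}), $\sqrt w\,c_w$ is not proportional to $w$. If $\av{w^2}<\infty$, the Cauchy--Schwarz inequality is therefore strict:
\[
\lambda_c^{-1}=\av{w\cdot\sqrt w\,c_w}<\av{w^2}^{1/2}\av{wc_w^2}^{1/2}=\lambda_{KS}^{-1}.
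\]
Also, $\sqrt w\,c_w$ increases strictly while $c_w/\sqrt w$ decreases strictly. Chebyshev's covariance inequality for the probability measure $\av{w\,\cdot}$ gives
\[
1=\av{wc_w^2}<\av{w^{3/2}c_w}\av{\sqrt w\,c_w}\le\lambda_c^{-1}.
\]
This proves (II).

We turn to fat tails. Replica symmetry corresponds to $\gamma=0$, for which $c_w=\sqrt{2/\pi}$. It gives $\lambda_c=\sqrt{\pi/2}/\av{w^{3/2}}$, the large degree form of the formula of Ref.~\cite{RL}. In the exact solution $c_w$ grows with $w$, and (III) amounts to bounding this growth from both sides.

For the upper bound, let $\rho(x)=f(x)-x$. This function is positive on $(0,1)$ and negative on $(1,\infty)$, and $|\rho(x)|\le x$. For $1<p<3/2$, integration by parts gives
\[
\int_0^\infty\frac{\rho(x)}{x^{p+1}}\,dx=\frac{2^{p-1}}p\left[\int_0^1\frac{(1-x)^{-1/2}-1}{x^p}\,dx-\frac1{p-1}\right]=:-I_p<0.
\]
To see the sign, note that the bracket increases strictly with $p$. It vanishes at $p=3/2$, where the integrand has the primitive $2(1-\sqrt{1-x})/\sqrt x$. Consequently, the integral of $\rho(x)x^{-p-1}$ over $(x_0,\infty)$ is negative for all $x_0>0$, and it is at most $-I_p$ for $x_0\le1$.

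By (\ref{freeze}) and (\ref{marginal}), $\av{w\rho(c_w^2t)}$ is nonnegative for $t<1$ and at least $-t$ for all $t$. Integrating against $t^{-p-1}$ over $(\eta,\infty)$, with $0<\eta<1$, we find
\[
-\frac1{p-1}\le\Big\langle wc_w^{2p}\int_{\eta c_w^2}^\infty\frac{\rho(x)}{x^{p+1}}\,dx\Big\rangle\le-I_p\big\langle wc_w^{2p}\,1_{\eta c_w^2\le1}\big\rangle .
\]
Letting $\eta\to0$ gives a bound that does not depend on the degree distribution:
\begin{equation}
\av{wc_w^{2p}}\le\frac1{(p-1)I_p}\qquad(1<p<3/2).
\label{moment}
\end{equation}
By H\"older's inequality,
\[
\lambda_c^{-1}\le\av{wc_w^{2p}}^{1/(2p)}\av{w^r}^{1/(2r-2)},\qquad r=1+\frac p{2p-1}.
\]
As $p$ ranges over $(1,3/2)$, the exponent $r$ ranges over $(7/4,2)$. This proves the first half of (III).

For the second half, suppose that $\lambda_c>0$, so that $\chi<\infty$. By (b), $0\le c_w-\E U_{w,t}\le\sqrt w\,\gamma(t)$. Therefore
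\[
q_w'(t)\ge c_w^2-2\sqrt w\,c_w\gamma(t)+{\rm Var}\,U_{w,t}.
\]
Multiply by $w$, average, and use (\ref{marginal}) to obtain
\begin{equation}
2\chi\,\gamma(t)\ge\av{w\,{\rm Var}\,U_{w,t}}.
\label{gammalower}
\end{equation}
For each $w$, Taylor's formula gives $U_t=u(t,0)+\frac12u_{xx}(t,0)X_t^2+O(X_t^4)$, and $X_t=Z_t+O(t)$. So $t^{-2}\,{\rm Var}\,U_t\to u_{xx}(0,0)^2/2$ as $t\to0$, and this limit is positive by (\ref{shape}). Fatou's lemma, (\ref{gammalower}) and the monotonicity of $\gamma$ now give $\gamma(t)\ge C_0t^2$ on $(0,1)$ for some $C_0>0$.

Since $\Gamma(t)\to1$ as $t\to1$, we have $q_w(t)\to1$ for almost every $w$. By (\ref{freeze}) this implies $c_w^2\ge1/2$. By (b) it also implies
\[
c_w\ge\sqrt w\int_t^1\gamma\,dq_w\ge\sqrt w\,\gamma(t)\,\big(1-f(c_w^2t)\big).
\]
Choose $t=3/(8c_w^2)<1$, for which $f=1/2$. Then $c_w^5\ge(9C_0/128)\sqrt w$, so $c_w$ is at least a constant times $w^{1/10}$. Thus $\chi<\infty$ forces $\av{w^{8/5}}<\infty$, and (III) is proved.

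For weights with a density decaying as $w^{-\tau}$, where $\tau>2$, it follows that
\begin{equation}
\lambda_c=0\quad\text{for }\tau\le13/5,\qquad\lambda_c>0\quad\text{for }\tau>11/4.
\label{tau}
\end{equation}
In the range $5/2<\tau\le13/5$, replica symmetry thus predicts a positive threshold where the true one is zero. In the range $11/4<\tau\le3$, which includes the exponent $3$ studied in Ref.~\cite{RL}, minimum cuts have a positive threshold although $\lambda_{KS}=0$.

The proof of (II) also suggests a remedy. The loss comes from the Cauchy--Schwarz inequality, so we should choose $\phi$ to make $\sqrt v\,c_v$ proportional to $w$. Let $\lambda>\lambda_{KS}$. Choose disjoint intervals $\Delta_1,\dots,\Delta_\ell$, bounded away from $0$ and $\infty$, whose end points are not atoms of $w$. Let $\pi_j>0$ be their probabilities and $\bar w_j$ the conditional means of $w$ on them. Since $\lambda^2\av{w^2}>1$, we can arrange that $\lambda^2\sum_j\pi_j\bar w_j^2>1$.

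For a point of the simplex $\{v_j\ge0,\ \sum_j\pi_jv_j=1\}$, put $\phi(w)=\sqrt{v_j/w}$ on $\Delta_j$ and $\phi=0$ elsewhere. The numbers $\theta_j=\sqrt{v_j}\,c_{v_j}/\bar w_j$ are continuous on the simplex, by (a) and the uniqueness of the zero field minimizer. By (\ref{marginal}) they satisfy $\sum_j\pi_j\bar w_j^2\theta_j^2=1$. Hence the largest $\theta_j$ always belongs to an index with $v_j>0$.

The closed sets $\{\theta_j=\max_i\theta_i\}$ therefore satisfy the hypothesis of the Knaster--Kuratowski--Mazurkiewicz lemma: each face of the simplex is covered by the sets of its own vertices. So they have a common point, at which all $\theta_j$ are equal. There, Eq.~(\ref{chi}) becomes
\[
\chi=\sum_j\pi_j\bar w_j^2\theta_j=\Big(\sum_j\pi_j\bar w_j^2\Big)^{1/2}>\frac1\lambda .
\]
Hence $\Omega^*>0$. The nodes with $\phi(k_i/\bar k)=0$ coincide with those with $v_i=0$ up to a vanishing fraction. Labeling them at random gives the limiting accuracy $(1+\Omega^*)/2$, which proves (IV).

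To summarize, minimum cuts and modularity maximization begin to recover a planted bisection at $p_{in}=\frac12+\lambda_c/(2\sqrt d)$, with $\lambda_c$ and the accuracy given by Eq.~(\ref{main}). Heterogeneous degrees make the task easier, as Reichardt and Leone observed. At finite variance they also always open a range of separations in which the clusters can be detected but the optimal cut misses them, and this range persists in scale free networks with $\tau>11/4$. No better optimizer can help there, whereas reweighting the links can. Our results concern two clusters and the leading order in large $d$. At fixed $d$ below the threshold, we show that the overlap is small, not that it is exactly zero. Which exponents in $13/5<\tau\le11/4$ have a positive threshold remains open.

\end{document}
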